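# Beyond mixed normality: efficient estimation of SDE driven by independent locally stable Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a multivariate stochastic differential equation (SDE) driven by independent locally $\beta$-stable Lévy processes, $1\le\beta<2$, and observed at $n$ equidistant times in a fixed interval. We determine the limit of its exact likelihood ratio, for state-dependent coefficients. When the directions in which the noise sources act are unknown, the mixed normal theory of the scalar case breaks down. The directions have the optimal rate $n^{1/\beta}$, and their limit experiment is an infinite product of non-Gaussian shift experiments indexed by the jumps of the path. Its error laws are in general not those of the Euler scheme. We derive the sharp local asymptotic minimax bound for all parameters, and attain it by correcting the stable quasi-likelihood at the largest increments. The estimator uses no feature of the Lévy measure beyond its stable part.

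## 1. Introduction

SDE with pure-jump noise are natural models for data whose increments stay far from Gaussian however finely one samples. For a scalar equation with locally stable noise, Masuda [Mas19] built a quasi-likelihood from the Euler scheme and the stable density. He proved that its maximizer is asymptotically mixed normal on a fixed time interval, and expected it to be efficient in general. Local asymptotic (mixed) normality, LA(M)N, is known for several such models [CG15, BM18, CGN19, BC25]. Further estimators appear in [CG20, KM26], and Clément [Cle23] showed that the Euler scheme approximates the whole sample in total variation. All of these results are one-dimensional.

Most systems have several components and several independent sources of noise. We study
$$dX_t=a(X_t,\alpha)\,dt+c(X_{t-},\theta)\,dJ_t,\qquad X_0=x_0\in\mathbb R^d, \tag{1.1}$$
where:

- $\mathbb R^d=E_1\oplus\dots\oplus E_m$ is a splitting into coordinate blocks, and $J=\sum_iJ^{(i)}$ with independent Lévy processes $J^{(i)}$ in $E_i$. Each is locally rotation-invariant $\beta$-stable, with known $\beta\in[1,2)$. The case $m=d$ is that of independent coordinates, and $m=1$ that of isotropic noise.
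- $c(x,\theta)=v(x,\kappa)\sigma(x,\gamma)$ with $\sigma$ block diagonal. Thus $\kappa$ determines the subspace $v(x,\kappa)E_i$ in which the $i$th source acts, and $\gamma$ determines its strength.
- $\theta=(\alpha,\gamma,\kappa)$ lies in a product $\Theta=\Theta_\alpha\times\Theta_\gamma\times\Theta_\kappa$ of bounded convex domains, with true value $\theta_0$. We write $\vartheta=(\alpha,\gamma)$.

We observe $X_{t_j}$ at $t_j=jh$, $j\le n$, where $h=T/n$ and $T$ is fixed. Put
$$\epsilon=h^{1/\beta},\qquad D_n=\operatorname{diag}\big(\sqrt n\,h^{1-1/\beta}I,\ \sqrt n\,I,\ h^{-1/\beta}I\big).$$

Theorem 3.1 gives the limit of the likelihood ratio at the rate $D_n$. It is the product of a mixed Gaussian factor for $\vartheta$ and a non-Gaussian factor for $\kappa$. Theorem 3.2 gives the resulting minimax bound. Theorem 3.4 attains it and supplies confidence intervals. To our knowledge these are the first efficiency results for multivariate locally stable SDE.

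We add three comments on related work.

1. Rates faster than $\sqrt n$ are familiar from heavy-tailed discrete-time models. They occur in the separation of i.i.d. sources [SYM01] and in autoregressions [DKL92, ACD09], where the limiting contrasts are also sums over Poisson points. There the likelihood is explicit. Here it is not, and the Euler scheme cannot replace it (Example 3.3).
2. With a Brownian component, [CDG14] and [LTT17] obtained efficiency bounds for jump sizes and jump regressions. The position of a jump within its sampling interval enters those bounds as it does ours. The rate there is $\sqrt n$, and the errors are conditionally Gaussian.
3. We write the score as the conditional expectation of an integration-by-parts weight, as in [Gob01, CG15]. The weight is obtained by varying jump sizes, an idea of Bismut [Bis83], and we use a total variation argument of Davydov's type [DLS98]. By combining a LePage series with pathwise Young integration, we need to vary only $2m$ jumps per step, and no estimate of the transition density is required.

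**Notation.** $\Pi_i$ is the orthogonal projection on $E_i$, and $\Pi_i^\perp=I-\Pi_i$. We write $\Delta_jX=X_{t_j}-X_{t_{j-1}}$, $\Delta X_t=X_t-X_{t-}$, and $\mathbb E^{j-1}$ for expectation given the past at $t_{j-1}$. Square brackets denote directional derivatives. An omitted parameter is $\theta_0$. Stable convergence refers to $\mathcal F=\sigma(J_t;t\le T)$. We write $Y_{n,N}=o_*(1)$ if $\lim_N\limsup_n\mathbb P(|Y_{n,N}|>\delta)=0$ for every $\delta>0$.

Section 2 lists the assumptions and Section 3 the results. Section 4 analyses a single sampling step, and Section 5 proves the theorems.

## 2. Basic setup and assumptions

### 2.1. Locally stable noise

Let $S$ be the Lévy process with $\mathbb Ee^{\mathrm iy\cdot S_t}=\exp(-t\sum_i|\Pi_iy|^\beta)$. Its $i$th block has Lévy density $\nu_{0,i}(z)\propto|z|^{-\dim E_i-\beta}$. Let $\phi$ be the density of $S_1$, and let $g=\nabla\log\phi$.

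A rotation-invariant stable density on $\mathbb R^k$ is comparable to $(1+|y|)^{-k-\beta}$, and each derivative gains one power of decay (see [BJ07]). Hence
$$g(y)\quad\text{and}\quad \Pi_ig(y)(\Pi_iy)^\top\quad\text{are bounded and Lipschitz.} \tag{2.1}$$
In contrast, $\Pi_lg(y)(\Pi_iy)^\top$ is not square integrable under $\phi$ when $l\ne i$. This is why $\kappa$ behaves differently.

**Assumption 2.1 (Noise).** Each $J^{(i)}$ is symmetric, has no Gaussian part, and has a Lévy density $\nu_i$ with
$$\int_{E_i}(\sqrt{\nu_i}-\sqrt{\nu_{0,i}})^2dz<\infty .$$

It suffices that $\nu_i/\nu_{0,i}=1+O(|z|^\delta)$ near the origin for some $\delta>\beta/2$. This covers the stable, tempered stable and generalized hyperbolic examples of [Mas19]. No smoothness or moment condition is imposed.

### 2.2. The equation

**Assumption 2.2 (Coefficients).** The functions $a,v,\sigma$ are smooth on a neighbourhood of $\mathbb R^d\times\overline\Theta$. The matrices $v$ and $\sigma$ are invertible, and $\sigma E_i=E_i$. Both $a$ and $c$ are globally Lipschitz in $x$, uniformly in $\theta$.

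For a local parameter $\mathbf u=(u,w)$ with $u=(u_\alpha,u_\gamma)$, put
$$b[u]=c^{-1}\partial_\alpha a[u_\alpha],\qquad\lambda[u]=\sigma^{-1}\partial_\gamma\sigma[u_\gamma],\qquad\mu[w]=c^{-1}\partial_\kappa c[w].$$
The matrix $\lambda[u]$ is block diagonal. Define the score $\ell$ and the information by
$$u^\top\ell(x,y,\theta)=-\operatorname{tr}\lambda[u]-g(y)\cdot\big(b[u]+\lambda[u]y\big),$$
$$\mathcal I(x,\theta)=\int\ell\ell^\top\phi\,dy,\qquad \Gamma=\frac1T\int_0^T\mathcal I(X_t)\,dt .$$
By (2.1), $\ell=\mathsf A(x,\theta)\varphi(y)$ with $\mathsf A$ smooth and $\varphi$ bounded, Lipschitz and centred under $\phi$. For $z\in E_i$ define the linear map
$$B(x,z,\theta)w=\Pi_i^\perp\mu(x,\theta)[w]z .$$

List the jumps of $J$ on $[0,T]$ as $(T_k,z_k)$, with $z_k\in E_{i_k}$, in decreasing order of $|\Delta X_{T_k}|$. There are a.s. no ties, because the Lévy measures have densities. Put $B_k=B(X_{T_k-},z_k)$.

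**Assumption 2.3 (Identifiability).** Almost surely:

1. $\Gamma$ is positive definite, and $\vartheta_0$ is the only $\vartheta\in\overline\Theta_\alpha\times\overline\Theta_\gamma$ for which $t\mapsto(a,\sigma\sigma^\top)(X_t,\vartheta)$ agrees with its true value on $[0,T]$.
2. $\bigcap_k\ker B_k=\{0\}$, and $\kappa_0$ is the only $\kappa\in\overline\Theta_\kappa$ with $\Delta X_{T_k}\in\bigcup_iv(X_{T_k-},\kappa)E_i$ for all $k$.

For example, part 2 holds if $m=d$ and $v$ is a constant matrix with unit diagonal, whose off-diagonal entries $\kappa$ are all unknown and range over a compact set of strictly column diagonally dominant matrices.

## 3. Limit experiment and efficient estimation

### 3.1. Heuristic for construction

The stable quasi-likelihood treats the residuals
$$Y_j(\theta)=\epsilon^{-1}c(X_{t_{j-1}},\theta)^{-1}\{\Delta_jX-ha(X_{t_{j-1}},\alpha)\}$$
as draws from $\phi$. Suppose that step $j$ starts at $x$ and that, after a fraction $U$ of the step, a jump $z\in E_i$ of order one occurs. The transversal residual $\Pi_i^\perp Y_j$ is still of order one, and changing $\kappa$ by $\epsilon w$ moves it by $B(x,z)w$. So a single step is informative about $\kappa$ at the scale $\epsilon$.

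At that scale the Euler scheme is wrong. The noise accumulated before the jump is transported by the Jacobian $G=I+\partial_x\{c(x)z\}$. The noise after the jump enters through the coefficients at $x^+=x+c(x)z$.

This suggests the following definitions. Let $U$ be uniform on $[0,1]$, and let $S',S''$ have density $\phi$, all three independent. With $\bar a=a1_{\{\beta=1\}}$ and all coefficients taken at $\theta$, set
$$Y^-=U\bar a(x)+U^{1/\beta}c(x)S',\qquad Y^+=(1-U)\bar a(x^+)+(1-U)^{1/\beta}c(x^+)S'',$$
$$\zeta=\Pi_i^\perp c(x)^{-1}\{GY^-+Y^+-\bar a(x)\}. \tag{3.1}$$
Let $q(\cdot\mid x,z,\theta)$ be the density of $\zeta$ on $E_i^\perp$, and put $q_k=q(\cdot\mid X_{T_k-},z_k)$.

On an extension of the probability space, let $\Xi\sim N(0,\Gamma)$ and $\zeta_k\sim q_k$ be independent given $\mathcal F$. Define
$$Z_N(\mathbf u)=\exp\Big(u^\top\Xi-\frac12u^\top\Gamma u\Big)\prod_{k\le N}\frac{q_k(\zeta_k-B_kw)}{q_k(\zeta_k)},\qquad Z=\lim_{N\to\infty}Z_N. \tag{3.2}$$

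The empirical counterpart $Z_{n,N}(\mathbf u;\theta)$ is obtained from (3.2) by two substitutions.

- Replace $\Xi$ and $\Gamma$ by
$$\Xi_n(\theta)=\frac1{\sqrt n}\sum_j\ell(X_{t_{j-1}},Y_j(\theta),\theta),\qquad\Gamma_n(\theta)=\frac1n\sum_j\mathcal I(X_{t_{j-1}},\theta).$$
- Let $j$ be the step with the $k$th largest $|\Delta_jX|$, and let $i$ minimize $|\Pi_i^\perp Y_j(\theta)|$. Replace $\zeta_k$ by $\Pi_i^\perp Y_j(\theta)$, and evaluate $q$ and $B$ at $(X_{t_{j-1}},\epsilon\Pi_iY_j(\theta),\theta)$.

### 3.2. Main result: convergence of the likelihood ratio

Let $P^n_\theta$ be the law of the sample. Let $\mathbb L_n(\mathbf u)$ be the density of the absolutely continuous part of $P^n_{\theta_0+D_n^{-1}\mathbf u}$ with respect to $P^n_{\theta_0}$.

**Theorem 3.1.** *Suppose that Assumptions 2.1 and 2.2 hold. For each $\mathbf u$, the product $Z(\mathbf u)$ converges a.s., is positive, and satisfies $\mathbb E[Z(\mathbf u)\mid\mathcal F]=1$. Under $\theta_0$,*
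$$\mathbb L_n(\mathbf u)-Z_{n,N}(\mathbf u;\theta_0)=o_*(1),$$
*and the finite-dimensional distributions of $\mathbb L_n$ converge stably to those of $Z$.*

In the limit one therefore observes the path, the vector $\Xi+\Gamma u$, and the sequence $\zeta_k+B_kw$, $k\ge1$.

**Theorem 3.2.** *Suppose that Assumptions 2.1–2.3 hold. Then $\pi=Z/\int Z\,d\mathbf u$ is a.s. a probability density. For every bounded, uniformly continuous loss $\mathcal L\ge0$ and all estimators $\hat\theta_n$,*
$$\lim_{M\to\infty}\liminf_n\sup_{|D_n(\theta-\theta_0)|\le M}\mathbb E_\theta\mathcal L\big(D_n(\hat\theta_n-\theta)\big)\ \ge\ \mathcal R:=\mathbb E\inf_{\mathbf b}\mathsf r_\pi(\mathbf b),$$
*where $\mathsf r_\pi(\mathbf b)=\int\mathcal L(\mathbf b-\mathbf u)\pi(\mathbf u)\,d\mathbf u$.*

We record some consequences.

1. The limit factorizes. Not knowing $\kappa$ costs nothing in estimating $\vartheta$, and conversely.
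2. If $\kappa$ is absent, in particular for isotropic noise, the model is LAMN with information $\Gamma$. For $d=1$ this is the inverse of the asymptotic covariance in [Mas19].
3. If $\kappa$ is present and Assumption 2.3 holds, LAMN fails at the optimal rate. Indeed, (4.7) below and $\sum_k|z_k|^2<\infty$ give $t^{-2}\log Z(0,tw)\to0$ in probability as $t\to\infty$. A mixed normal limit with this property would be identically one, whereas $Z(0,w)$ is nondegenerate for $w\neq0$.
4. For constant coefficients, $q_k$ is the density of $\Pi_{i_k}^\perp S_1$, as the stable quasi-likelihood presumes. In general it is not.

**Example 3.3 (Pure-jump regression).** Let $dX^1=dJ^{(1)}$ and $dX^2=\kappa\,dJ^{(1)}+s(X^1_-)\,dJ^{(2)}$, with $s>0$. Only the jumps of $J^{(1)}$ have $B_k\ne0$. After rescaling, the limit experiment for $\kappa$ is the regression
$$y_k=w\,\Delta X^1_{T_k}+\big\{U_k\,s(X^1_{T_k-})^\beta+(1-U_k)\,s(X^1_{T_k})^\beta\big\}^{1/\beta}S_k,$$
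with unobserved independent uniform $U_k$ and standard stable $S_k$. The Euler scheme yields the errors $s(X^1_{T_k-})S_k$ instead. Whenever the two laws differ at the largest jump with positive probability, the SDE and its Euler scheme stay apart in total variation. This contrasts with the scalar result of [Cle23].

### 3.3. Efficient estimation

The estimator is constructed in four steps.

**(i)** Let $\tilde\kappa$ minimize over $\overline\Theta_\kappa$ the contrast
$$\mathbb M_n(\kappa)=\sum_j|\Delta_jX|^2\min_i\big|\Pi_i^\perp v(X_{t_{j-1}},\kappa)^{-1}\Delta_jX\big|^{1/4}.$$

**(ii)** Put $\mathsf m(x,\theta,y)=\exp\{\mathrm ih^{1-1/\beta}y\cdot a(x,\alpha)-\sum_i|\Pi_ic(x,\theta)^\top y|^\beta\}$. Let $\tilde\vartheta$ minimize the norm in $L^2([0,T]\times\{|y|\le1\})$ of
$$(t,y)\mapsto\frac1n\sum_{j\le t/h}\big\{e^{\mathrm iy\cdot\Delta_jX/\epsilon}-\mathsf m(X_{t_{j-1}},(\vartheta,\tilde\kappa),y)\big\}.$$

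**(iii)** Following Le Cam's discretization device, round $(\tilde\vartheta,\tilde\kappa)$ to a nearest point $\tilde\theta$ of $\overline\Theta\cap D_n^{-1}\mathbb Z^{\dim\Theta}$. Let $\pi_{n,N}$ be the probability density proportional to $Z_{n,N}(\cdot\,;\tilde\theta)$, or any fixed density if this is undefined. Let $\hat\vartheta_n$ be the $\vartheta$-part of $\tilde\theta+D_n^{-1}(\Gamma_n(\tilde\theta)^{-1}\Xi_n(\tilde\theta),0)$.

**(iv)** Draw $\mathbf b$ from the density proportional to $\exp\{-N\mathsf r_{\pi_{n,N}}(\mathbf b)\}\,\pi_{n,N}(\mathbf b)$, and set $\hat\theta_{n,N}=\tilde\theta+D_n^{-1}\mathbf b$.

Step (iv) is a soft minimization of the posterior risk. It spares us the assumption that the minimizer is unique. None of the steps uses the $\nu_i$, and step (i) does not use $\beta$, $a$ or $\sigma$.

**Theorem 3.4.** *Suppose that Assumptions 2.1–2.3 hold, and let the data be generated under any sequence $\theta_n\to\theta_0$.*

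1. *$D_n(\tilde\theta-\theta_n)=O_p(1)$. In particular, $\kappa$ is estimated at the rate $n^{1/\beta}$.*
2. *$\big(\sqrt n\,h^{1-1/\beta}(\hat\alpha_n-\alpha_n),\ \sqrt n(\hat\gamma_n-\gamma_n)\big)$ converges stably to the mixed normal law $MN(0,\Gamma^{-1})$.*
3. *The bound of Theorem 3.2 is attained:*
$$\lim_{N\to\infty}\limsup_n\big|\mathbb E_{\theta_n}\mathcal L(D_n(\hat\theta_{n,N}-\theta_n))-\mathcal R\big|=0 .$$
4. *For each coordinate of $\theta$, the equal-tailed interval computed from the law of $\tilde\theta+D_n^{-1}\mathbf u$, $\mathbf u\sim\pi_{n,N}$, has its nominal coverage as $n\to\infty$ and then $N\to\infty$.*

Since $\theta_n$ is arbitrary, part 3 also holds with the supremum of Theorem 3.2 inside the limits. We do not treat $\beta<1$ or unknown $\beta$, and we do not determine how fast $N$ may grow with $n$.

## 4. One-step estimates

Until Section 5.3 the noise is exactly stable. Constants may depend on $\mathbf u$ and on a bound $K$ for the starting point $|x|$.

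### 4.1. Series representation and the Itô map

Let $\rho_i$ be the probability density proportional to $\exp\{-1/(1-|\xi|^2)\}$ on the unit ball of $E_i$. We generate $J^{(i)}$ from a Poisson random measure with intensity $dt\,C_i\beta r^{-1-\beta}dr\,\rho_i(\xi)d\xi$. An atom $(t,r,\xi)$ gives the jump $r\xi$ at time $t$, and we call $r$ its *radius*. The resulting Lévy measure is homogeneous and rotation invariant, so it equals $\nu_{0,i}$ for a suitable $C_i$.

On one step, divide time by $h$ and radii by $\epsilon$. The rescaled noise is the LePage series
$$S_t=\sum_{i\le m}\sum_{k\ge1}r_{ik}\xi_{ik}1_{\{\tau_{ik}\le t\}},\qquad t\in[0,1],$$
where $(C_ir_{ik}^{-\beta})_k$ are the arrival times of a unit Poisson process. The law of these variables does not depend on $n$, so we regard them as fixed.

Fix $p\in(\beta,2)$. Let $\mathcal V$ be the Banach space of càdlàg paths on $[0,1]$ with finite $p$-variation, normed by $\|f\|=|f_0|+\|f\|_{p\text{-var}}$. Let $\tilde S$ be the part of the series with $k\ge3$, and let $R_2$ be the second largest of all the radii. Put
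$$R=\max_ir_{i1},\qquad\underline r=\min_ir_{i1},\qquad\tilde R=\|\tilde S\|,\qquad R^\flat=R_2+\tilde R .$$

**Lemma 4.1.** *The variables $R$, $R^\flat$ and $\tilde R$ have finite positive moments of all orders below $\beta$, $2\beta$ and $3\beta$ respectively, and $1/\underline r$ has all moments. Moreover*
$$\mathbb E[r_{i1}^2;r_{i1}\le y]\lesssim y^{2-\beta},\qquad \mathbb E[(R^\flat)^{1/2}\mid r_{i1}]\lesssim1 .$$

*Proof.* For $1\le p<2$, the $p$th moment of the $p$-variation of a martingale is at most a constant times the sum of the $p$th moments of its differences [PX88]. Given the radii and times, $\tilde S$ is a sum of independent symmetric terms. Kahane's inequality therefore gives, for every $s>0$,
$$\mathbb E[\tilde R^s\mid r,\tau]\lesssim\Big(\sum_i\sum_{k\ge3}r_{ik}^p\Big)^{s/p}.$$
For $p\le s<3\beta$ and $k\geq 3$, the $L^{s/p}$-norm of $r_{ik}^p$ is $O(k^{-p/\beta})$, which is summable. The other unconditional bounds follow from the Poisson law of the radii.

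For the last bound, note that $R_2\le r_{i2}+\sum_{l\ne i}r_{l1}$. Also, given $r_{i1}$, the sequence $(r_{ik})_{k\ge2}$ is termwise dominated by an independent copy of $(r_{ik})_{k\ge1}$. ∎

We use three facts about $\mathcal V$, valid because $p<2$ [Wil01, DN11, FZ18].

- The Young integral $(f,\omega)\mapsto\int f_-d\omega$ is a bounded bilinear map into $\mathcal V$.
- Composition with a smooth function is smooth on $\mathcal V$, with derivatives bounded on bounded sets.
- The solution of (1.1) is the unique solution of the corresponding pathwise Young equation.

Consider
$$\Psi=x+h\int_0^\cdot a(\Psi,\alpha)\,dt+\int_0^\cdot c(\Psi_-,\theta)\,d\omega . \tag{4.1}$$
For $|x|\le K$ and $h+\|\omega\|\le\delta_K$, the right side is a uniform contraction near the constant path $x$. By the implicit function theorem, $\Psi$ is smooth in $(x,\theta,h,\omega)$ there, with bounded derivatives. Put $\Phi=\Psi_1$. Then $X_h=\Phi(x,\theta,h,\epsilon S)$, and
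$$\partial_h\Phi=a(x)+O(h+\|\omega\|),\qquad D_\omega\Phi[f]=c(x)f_1+O\big((h+\|\omega\|)\|f\|\big). \tag{4.2}$$

**Lemma 4.2.** *Let $Y$ be the residual of a step that is generated and evaluated at the same $\theta$, and let $z^\circ$ be the jump of $J$ with the largest radius in that step. If $\epsilon(R+\tilde R)$ is small enough, then*
$$|X_h-x-c(x)z^\circ|\lesssim\epsilon(1+R^\flat),\qquad|Y-S_1|\lesssim\epsilon(1+R+\tilde R)(1+R^\flat).$$
*Consequently, uniformly in $|x|\le K$ and $\theta$,*
$$\mathbb E\big[(|Y-S_1|+\epsilon|S_1|)\wedge1\big]=o(n^{-1/2}). \tag{4.3}$$

*Proof.* Let $\omega^\circ$ be the path consisting of the jump $z^\circ$ alone. Then $\Phi(x,\theta,0,\omega^\circ)=x+c(x)z^\circ$ exactly, and $h+\|\epsilon S-\omega^\circ\|\lesssim\epsilon(1+R^\flat)$ because $h\lesssim\epsilon$. Integrating (4.2) along the segment from $(0,\omega^\circ)$ to $(h,\epsilon S)$ gives both inequalities.

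Take $s=1\wedge(3\beta/5)$. By Hölder's inequality with exponents $3/2$ and $3$, the product $(1+R+\tilde R)(1+R^\flat)$ lies in $L^s$. So the left side of (4.3) is $O(\epsilon^s)$, and $s/\beta>1/2$. ∎

### 4.2. Quiet steps

Fix $\eta>0$, small in terms of $K$. We sort the steps into classes.

- A step is *quiet* if $\epsilon R\le\eta$ and $\epsilon\tilde R\le\eta$.
- It is *of type $i$* if exactly one of its atoms has unrescaled radius above $\eta$, and this atom belongs to block $i$.
- Otherwise it is *exceptional*.

A step fails to be quiet with probability $O(h)$. It is exceptional with probability $O(h^2+\epsilon^{5/2})=o(h)$.

**Lemma 4.3.** *Let $h\to0$, $x_n\to x$ and $\theta_n,\theta_n'\to\theta$. Let $F$ be the residual at $\theta'_n$ of a step generated from $x_n$ under $\theta_n$. For every integrable function $H$ of the rescaled atoms,*
$$\mathbb E[H;\ \text{quiet},\ F\in\cdot\,]\to\mathbb E[H;\ S_1\in\cdot\,]\quad\text{in total variation.}$$

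*Proof.* Fix all the variables except $(\xi_{i1})_{i\le m}$. The step is eventually quiet. By (4.2), the map $(\xi_{i1})_i\mapsto F$ converges in $C^1$, on a compact convex set, to the invertible affine map $(\xi_{i1})_i\mapsto S_1$. It is therefore eventually injective.

By change of variables, the push-forward of a continuous compactly supported function converges in $L^1$. Push-forwards are $L^1$-contractions, so the same holds for every integrable function. Now integrate over the remaining variables. ∎

The next lemma is the key estimate. It shows that quiet steps carry the stable information about $\vartheta$ and almost none about $\kappa$.

**Lemma 4.4.** *Let $\mathsf p_s$ be the conditional density of the residual at $\theta_0$, given that the step is quiet, when the step is generated from $x$ under $\theta_s=\theta_0+sD_n^{-1}\mathbf u$. Then*
$$\limsup_n\sup_{|x|\le K}n\int\Big\{\sqrt{\mathsf p_1}-\sqrt{\mathsf p_0}-\frac{u^\top\ell(x,y)}{2\sqrt n}\sqrt{\mathsf p_0}\Big\}^2dy\lesssim\eta^{2-\beta}.$$

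*Proof.* Condition on everything except $\xi=(\xi_{ik})_{i\le m,\,k\le2}$. The variable $\xi$ has a product density $\rho$ on a product of balls, and being quiet does not depend on it. On the quiet event the residual is a smooth function $F_s(\xi)$. Put $\mathcal D=c(x,\theta_0)^{-1}D_\omega\Phi$, evaluated at $(x,\theta_s,h,\epsilon S)$.

*Step 1: a change of parameter is a change of noise.* Differentiating (4.1) in $s$, or in $\omega$ along a path $\epsilon f$, gives the same linear equation up to its source term. Matching the source terms yields $\partial_sF_s=\mathcal Df$ for
$$f=\frac1{\sqrt n}\int b(\Psi)[u]\,dt+\frac1{\sqrt n}\int\lambda(\Psi_-)[u]\,dS+\epsilon\int\mu(\Psi_-)[w]\,dS,$$
with coefficients taken at $\theta_s$.

*Step 2: the change is absorbed by $2m$ jumps.* For a vector field $V=(V_{ik})$ with $V_{ik}\in E_i$,
$$D_\xi F_s[V]=\sum_{i,\,k\le2}r_{ik}\,\mathcal D\big(V_{ik}1_{[\tau_{ik},1]}\big).$$
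By (4.2), the matrix $\mathsf Me=\sum_i\mathcal D(\Pi_ie\,1_{[\tau_{i1},1]})$ satisfies $|\mathsf M-I|\le1/2$. For any path $f$, define
$$V^f_{i1}=r_{i1}^{-1}\Pi_i\mathsf M^{-1}\mathcal Df,\qquad V^f_{i2}=0.$$
Then $D_\xi F_s[V^f]=\mathcal Df$.

Because $\lambda$ is block diagonal, $V^\lambda_{ik}=\lambda(\Psi_{\tau_{ik}-})[u]\,\xi_{ik}$ is also an admissible field. It satisfies $D_\xi F_s[V^\lambda]=\mathcal D\int\lambda(\Psi_-)[u]\,d(S-\tilde S)$. Put
$$f'=\int b(\Psi)[u]\,dt+\int\lambda(\Psi_-)[u]\,d\tilde S,\qquad f''=\int\mu(\Psi_-)[w]\,dS,$$
and $V'=V^\lambda+V^{f'}$, $V''=V^{f''}$. Then $\partial_sF_s=D_\xi F_s[n^{-1/2}V'+\epsilon V'']$.

The density $\rho$ vanishes to all orders on the boundary. So integration by parts gives, for smooth compactly supported $\psi$,
$$\partial_s\mathbb E[\psi(F_s)\mid\text{quiet}]=\mathbb E\big[\psi(F_s)(n^{-1/2}W'+\epsilon W'')\mid\text{quiet}\big]. \tag{4.4}$$
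Here $W'=-\operatorname{div}V'-V'\cdot\nabla\log\rho$, and $W''$ is defined likewise from $V''$.

*Step 3: the weights.* The $\xi$-derivatives of $\Psi$, $\mathcal D$ and $\mathsf M$ are $O(\epsilon R)$, and $\epsilon R\le\eta$. Hence
$$|W'|\lesssim(1+|\nabla\log\rho|)\Big(1+\frac{1+\tilde R}{\underline r}\Big),\qquad|W''|\lesssim(1+|\nabla\log\rho|)\frac{R+\tilde R}{\underline r}.$$
The first bound is a fixed square integrable variable. For the second, Lemma 4.1 and the independence of the blocks give
$$n\epsilon^2\,\mathbb E[(W'')^2;\text{quiet}]\lesssim n\epsilon^2\{1+(\eta/\epsilon)^{2-\beta}\}=o(1)+T\eta^{2-\beta}. \tag{4.5}$$

Now take arbitrary sequences $x_n\to x$ and $s_n\in[0,1]$. For fixed atoms, $\Psi\to x$ and $\mathcal Df\to f_1$, and their $\xi$-derivatives tend to zero. So $V'$ converges in $C^1$ to a field $V^0$ with $D_\xi S_1[V^0]=b[u]+\lambda[u]S_1$. By domination, $W'1_{\text{quiet}}$ converges in $L^2$ to the corresponding weight $W^0$. It satisfies
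$$\mathbb E[\psi(S_1)W^0]=\mathbb E\big[\nabla\psi(S_1)\cdot(b[u]+\lambda[u]S_1)\big]=\mathbb E[\psi(S_1)\,u^\top\ell(x,S_1)].$$
Thus $H=W^0-u^\top\ell(x,S_1)$ has $\mathbb E[H\mid S_1]=0$.

By Lemma 4.3, $\mathbb E[H\mid F_s,\text{quiet}]\to0$ in $L^1$. The squares of these conditional expectations are uniformly integrable, so the convergence holds in $L^2$. Since also $F_s\to S_1$, we conclude that
$$\mathbb E[W'\mid F_s,\text{quiet}]-u^\top\ell(x,F_s)\to0\quad\text{in }L^2, \tag{4.6}$$
uniformly in $|x|\le K$ and $s$.

*Step 4: conclusion.* Let $e_s(y)=\mathbb E[n^{-1/2}W'+\epsilon W''\mid F_s=y,\text{quiet}]$. By (4.4), $\mathsf p_s=\mathsf p_0+\int_0^se_t\mathsf p_t\,dt$ almost everywhere. Applying the chain rule to $\sqrt{\mathsf p_s+\delta}$ and letting $\delta\downarrow0$ gives
$$\sqrt{\mathsf p_1}-\sqrt{\mathsf p_0}=\frac12\int_0^1e_s\sqrt{\mathsf p_s}\,ds .$$
By (4.5) and (4.6), the $L^2$-norm of $(\sqrt n\,e_s-u^\top\ell)\sqrt{\mathsf p_s}$ is at most $o(1)+C\eta^{1-\beta/2}$. Finally, $\ell$ is bounded, and $\|\sqrt{\mathsf p_s}-\sqrt{\mathsf p_0}\|_2\to0$ uniformly by Lemma 4.3. Minkowski's inequality completes the proof. ∎

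### 4.3. Steps with a large jump

Call $(x,z,\theta)$ *regular* if $G$ is invertible. Since $\det G$ is a polynomial in $z$ that equals one at $z=0$, all small $z$ and Lebesgue-almost all $z$ are regular. In particular every $(X_{T_k-},z_k,\theta_0)$ is a.s. regular.

**Lemma 4.5.** *On compact sets of regular points, $q$ is positive and jointly continuous, and $\log q$ is uniformly Lipschitz in its first argument. For $\zeta\sim q$, the variable $y_e=\log\{q(\zeta-e)/q(\zeta)\}$ satisfies*
$$|y_e|\lesssim|e|,\qquad|\mathbb Ey_e|\lesssim|e|\wedge|e|^2. \tag{4.7}$$

*Proof.* Fix $U$. If $U\le1/2$, a shift $e$ of $\zeta$ is produced by a shift of $S''$ of size $O(|e|)$. If $U>1/2$, it is produced by such a shift of $S'$, since $G$ is invertible. As $g$ is bounded, it follows that $q(\cdot+e)\le e^{C|e|}q$.

The law of $\zeta$ is weakly continuous in $(x,z,\theta)$, so the Arzelà–Ascoli theorem gives joint continuity. The last bound follows from $\mathbb Ey_e=-\mathbb E(e^{y_e}-1-y_e)$. ∎

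We have $|B_k|\lesssim|z_k|$ and $\sum_k|z_k|^2<\infty$. Hence, given $\mathcal F$, the series of logarithms in (3.2) converges a.s., and unconditionally in $L^2$. The squared Hellinger distances of the factors are summable as well. Kakutani's theorem then gives $Z_N(\mathbf u)\to Z(\mathbf u)$ in $L^1$ and $\mathbb E[Z(\mathbf u)\mid\mathcal F]=1$. The same Hellinger bound shows that $\mathbf u\mapsto Z(\mathbf u)$ is continuous in $L^1$.

**Lemma 4.6.** *Condition on a step being of type $i$, and let $\varrho$ be the density of its large jump. Let the step be generated from $x_n\to x$ under $\theta_n=\theta_0+D_n^{-1}\mathbf u$, and let $Y$ be its residual at $\theta_0$. Then the law of $(\epsilon\Pi_iY,\Pi_i^\perp Y)$ converges in total variation to the law with density*
$$(z,\zeta)\mapsto\varrho(z)\,q\big(\zeta-B(x,z)w\mid x,z\big).$$

*Proof.* The large jump $z$ has the continuous density $\varrho$ and occurs at time $Uh$, with $U$ uniform. The other atoms are independent of $(z,U)$. Removing the restriction on their radii costs $O(h)$ in total variation.

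Apply Lemma 4.3 to the intervals before and after the jump, and use the Markov property. At a further cost $o(1)$, we may replace $\epsilon^{-1}(X_{Uh-}-x_n)$ and $\epsilon^{-1}(X_h-X_{Uh})$ by the variables $Y^-$ and $Y^+$ of Section 3.1.

Let $\Lambda_n=\sigma(x_n,\gamma_0)^{-1}\sigma(x_n,\gamma_n)$. This matrix is block diagonal, tends to $I$, and satisfies
$$c(x_n,\theta_0)^{-1}c(x_n,\theta_n)=\{I+\epsilon\mu[w]+O(\epsilon^2)\}\Lambda_n .$$
Expanding $c(x_n+\epsilon Y^-,\theta_n)z$ gives
$$\epsilon Y=\Lambda_nz+\epsilon\mathsf N_n,\qquad\mathsf N_n=H_n(z)+c(x_n,\theta_0)^{-1}Y^+ .$$
For fixed $(U,Y^-)$, we have $H_n(z)\to\mu[w]z+c(x)^{-1}\{GY^--\bar a(x)\}$, locally uniformly in $z$. So the conditional density $\mathsf n_n(\cdot\mid z)$ of $\mathsf N_n$ converges locally uniformly to a jointly continuous density $\mathsf n(\cdot\mid z)$.

Given $(U,Y^-)$, the density of $(\epsilon\Pi_iY,\Pi_i^\perp Y)$ at $(z,\zeta)$ is
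$$|\det\Lambda_n|_{E_i}|^{-1}\int_{E_i}\varrho(z_n)\,\mathsf n_n(y+\zeta\mid z_n)\,dy,\qquad z_n=\Lambda_n^{-1}(z-\epsilon y).$$
By Fatou's lemma its lower limit is at least $\varrho(z)\int_{E_i}\mathsf n(y+\zeta\mid z)\,dy$. The latter is a probability density, so Scheffé's argument gives convergence in $L^1$. Integrating over $(U,Y^-)$ and recalling (3.1) finishes the proof. ∎

## 5. Proofs of the main results

### 5.1. Preliminary asymptotics

Let $\theta_n\to\theta_0$, and generate the data under $\theta_n$ from the same $J$ as $X$. By the stability of Lipschitz SDE [Pro05, Chapter V], the two paths are uniformly close in probability. We may therefore stop both when they leave a large ball of radius $K$.

Let $j_k$ be the step containing $T_k$. With probability tending to one, it has the $k$th largest increment. Moreover $\epsilon Y_{j_k}(\theta_n')\to z_k$ in probability whenever $\theta_n'\to\theta_0$. Put
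$$\zeta_{n,k}=\Pi_{i_k}^\perp Y_{j_k}(\theta_n),\qquad\Xi_n^*=\frac1{\sqrt n}\sum_j\mathsf A(X_{t_{j-1}})\,\varphi(\epsilon^{-1}\Delta_jJ).$$

**Lemma 5.1.** *We have $\Gamma_n(\theta_n)\to\Gamma$ in probability and $\Xi_n(\theta_n)=\Xi_n^*+o_p(1)$. For each $N$, the vector $(\Xi_n^*,\zeta_{n,1},\dots,\zeta_{n,N})$ converges stably to $(\Xi,\zeta_1,\dots,\zeta_N)$.*

*Proof.* The first claim concerns Riemann sums. The second follows from (4.3) and Lenglart's inequality.

Let $U_{n,k}=(T_k-t_{j_k-1})/h$. Let $S'_{n,k}$ and $S''_{n,k}$ be the increments of $J$ over the parts of step $j_k$ before and after $T_k$, each divided by the $1/\beta$th power of the length of its interval. Apply (4.3) on both parts and expand $c$ as in Lemma 4.6. This shows that $\zeta_{n,k}$ equals (3.1), evaluated at $(X_{T_k-},z_k)$ and $(U_{n,k},S'_{n,k},S''_{n,k})$, up to $o_p(1)$.

Let $\mathcal H_\eta$ be generated by the finitely many atoms of radius above $\eta$. Their times have a joint density. So their fractional positions $U_{n,k}$ converge $\mathcal H_\eta$-stably to independent uniform variables, as in [JP98].

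Given $\mathcal H_\eta$, the remaining noise has independent increments. On an interval of length at most $h$, its law is within $O(h)$ of the stable law in total variation. Drop the steps with large atoms from the partial sums
$$\mathsf W_n(t)=n^{-1/2}\sum_{j\le t/h}\varphi(\epsilon^{-1}\Delta_jJ),$$
which changes them by $o_p(1)$. The remaining terms are bounded and conditionally i.i.d. with mean $O(h)$, and they are independent of the pairs $(S'_{n,k},S''_{n,k})$ attached to the large atoms.

Thus $\mathsf W_n$ and the triples $(U_{n,k},S'_{n,k},S''_{n,k})$ converge jointly and $\mathcal H_\eta$-stably to a Brownian motion $\mathsf W$ and independent copies of $(U,S',S'')$, all independent of the atoms. As $\eta\downarrow0$, the fields $\mathcal H_\eta$ generate all the atoms, so the convergence is $\mathcal F$-stable.

Finally, approximate $\mathsf A(X_t)$ in $L^2$ by step processes on a fixed grid. This gives $\Xi_n^*\to\int_0^T\mathsf A(X_t)\,d\mathsf W_t$, which is conditionally $N(0,\Gamma)$. ∎

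Together with Lemma 4.5, this shows that $Z_{n,N}(\cdot\,;\theta_0)\to Z_N$ stably under $\theta_0$, in the finite-dimensional sense. Fix $\mathbf u$, and write $\hat Z=Z_{n,N}(\mathbf u;\theta_0)\wedge N$.

**Lemma 5.2.** *Let $P$ and $P'$ be probability measures, depending on $(n,N)$, such that the sample has law $P^n_{\theta_0}$ under $P$. Let $\mathbb L$ be the density of the absolutely continuous part of $P'$ with respect to $P$. Then $\mathbb L-\hat Z=o_*(1)$ if and only if $\|P'-\hat ZP\|_{TV}=o_*(1)$.*

*Proof.* Sufficiency is clear. For necessity, take $y\le N$ and note that
$$\|P'-\hat ZP\|_{TV}\le\mathbb E|\mathbb L\wedge y-\hat Z\wedge y|+\{1-\mathbb E(\mathbb L\wedge y)\}+\mathbb E(\hat Z-y)^+ .$$
In the iterated limit the right side tends to $2\mathbb E(Z(\mathbf u)-y)^+$, since $Z_N(\mathbf u)\to Z(\mathbf u)$ in $L^1$ and $\mathbb EZ(\mathbf u)=1$. Let $y\to\infty$. ∎

### 5.2. Proof of Theorem 3.1: stable noise

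Take $\eta=1/N$, and enlarge the sample by revealing the class of each step. The classes are i.i.d., with a law free of $\theta$. So the enlarged likelihood ratio is $\prod_j\mathbb L_{n,j}$, where $\mathbb L_{n,j}$ is the ratio of the transition laws given the class. With probability tending to one, no step is exceptional.

Put $\chi_j=\sqrt{\mathbb L_{n,j}}-1$ on quiet steps, and $\chi_j=0$ otherwise. By Lemma 4.4,
$$\chi_j=\frac{u^\top\ell(X_{t_{j-1}},Y_j)}{2\sqrt n}1_{\text{quiet}}+e_j,\qquad\sum_j\mathbb E^{j-1}e_j^2=o_*(1).$$
Also $2\mathbb E^{j-1}\chi_j=-\mathbb P(\text{quiet})\int(\sqrt{\mathsf p_1}-\sqrt{\mathsf p_0})^2dy$. Since $\ell$ is bounded, (4.3) and Lenglart's inequality give $\max_j|\chi_j|=o_*(1)$ and, up to $o_*(1)$,
$$\sum_j\chi_j^2=\tfrac14u^\top\Gamma u,\qquad2\sum_j\mathbb E^{j-1}\chi_j=-\tfrac14u^\top\Gamma u,\qquad2\sum_j(\chi_j-\mathbb E^{j-1}\chi_j)=u^\top\Xi_n^* .$$
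Expanding $2\log(1+\chi_j)$, we find that the quiet steps contribute $u^\top\Xi_n^*-\frac12u^\top\Gamma u+o_*(1)$ to the log-likelihood ratio.

For fixed $\eta$, the expected number of other steps is bounded. Apply Lemma 4.6 with $\mathbf u$ and with $0$, and use Lemma 4.5. These steps contribute
$$\sum_k\log\frac{q_k(\zeta_{n,k}-B_kw)}{q_k(\zeta_{n,k})}+o_p(1),$$
where the sum runs over the jumps of radius above $\eta$. By Lemma 5.1 and the unconditional convergence of the limiting series, we may sum over $k\le N$ instead, at a cost $o_*(1)$.

So the enlarged likelihood ratio is $\hat Z+o_*(1)$. By Lemma 5.2 this is a total variation statement. Since $\hat Z$ is a function of the original sample, the statement survives when the classes are forgotten. Writing $Q^n_\theta$ for the law of the sample under stable noise, and $\theta_n=\theta_0+D_n^{-1}\mathbf u$, we obtain
$$\|Q^n_{\theta_n}-\hat ZQ^n_{\theta_0}\|_{TV}=o_*(1). \tag{5.1}$$
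A second application of Lemma 5.2 gives the approximation in the theorem, and the stable convergence follows.

### 5.3. Proof of Theorem 3.1: general noise

Let $\mathbb Q$ denote the law under which $J$ is stable. For symmetric pure-jump Lévy processes, the integral condition of Assumption 2.1 implies $\mathbb P\ll\mathbb Q$ on $\mathcal F$ [JS03, Theorem IV.4.39]. Write $\Upsilon=d\mathbb P/d\mathbb Q$. Tightness, convergence in probability and stable convergence all pass from $\mathbb Q$ to $\mathbb P$. In particular Lemma 5.1 remains valid, and so does Lemma 5.2.

The jumps generate $\mathcal F$. Given $\delta>0$, we can therefore choose a bounded continuous function $\psi\ge0$ of finitely many $(T_k,z_k)$ with $\mathbb E_{\mathbb Q}|\Upsilon-\psi|\le\delta$. Let $\psi_n$ be the statistic obtained by substituting $(t_j,\epsilon Y_j(\theta_0))$ for the largest increments. Then $\psi_n\to\psi$ in probability, under both $\theta_0$ and $\theta_n$. Now
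$$\|P^n_{\theta_n}-\hat ZP^n_{\theta_0}\|_{TV}\le\|P^n_{\theta_n}-\psi_nQ^n_{\theta_n}\|_{TV}+\|\psi\|_\infty\|Q^n_{\theta_n}-\hat ZQ^n_{\theta_0}\|_{TV}+\mathbb E_{\mathbb Q}\big[|\psi_n-\Upsilon|\hat Z\big].$$
The first term has upper limit at most $\delta$. The second is $o_*(1)$ by (5.1). By stable convergence, the third tends to $\mathbb E_{\mathbb Q}[|\psi-\Upsilon|(Z_N\wedge N)]$, which is at most $\delta$ because $\mathbb E[Z_N\mid\mathcal F]=1$. As $\delta$ is arbitrary, Lemma 5.2 completes the proof. ∎

### 5.4. Proof of Theorem 3.2

Condition on $\mathcal F$. Let $N_0$ be the first index with $\bigcap_{k\le N_0}\ker B_k=\{0\}$. Let $\bar w$ be the least squares solution of $\zeta_k=B_kw$, $k\le N_0$, and put $\bar{\mathbf u}=(\Gamma^{-1}\Xi,\bar w)$.

For $N\ge N_0$, change variables from $(\Xi,\zeta_1,\dots,\zeta_N)$ to $\bar{\mathbf u}$ and the residuals $\zeta_k-B_k\bar w$. This shows that $\pi_N=Z_N/\int Z_N$ is well defined, and that
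$$\text{given the residuals, }\bar{\mathbf u}\text{ has the density }\mathbf v\mapsto\pi_N(\bar{\mathbf u}-\mathbf v). \tag{5.2}$$
This density is a function of the residuals alone.

In particular, the expected $\pi_N$-mass of $\{|\mathbf u-\bar{\mathbf u}|>M\}$ equals the probability that $|\bar{\mathbf u}|>M$, for every $N\geq N_0$. By Fubini's theorem, $Z_N\to Z$ in $L^1_{\rm loc}(d\mathbf u)$ in probability. Hence $\int Z<\infty$, and $\pi_N\to\pi$ in $L^1(d\mathbf u)$ in probability. Moreover $\pi>0$ almost everywhere.

Now let $C$ be a cube centred at the origin, and let $I\subset C$ be a finite grid. The maximal risk over $I$ is at least
$$\mathbb E_{\theta_0}\inf_{\mathbf b}\frac1{\#I}\sum_{\mathbf u\in I}\mathcal L(\mathbf b-\mathbf u)\,\mathbb L_n(\mathbf u).$$
By Theorem 3.1 and Fatou's lemma, its lower limit is at least the same expression with $Z$ in place of $\mathbb L_n$. Refine the grid, using the uniform continuity of $\mathcal L$ and the $L^1$-continuity of $Z$. We obtain the lower bound
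$$\mathbb E\inf_{\mathbf b}\frac1{|C|}\int_C\mathcal L(\mathbf b-\mathbf v)Z(\mathbf v)\,d\mathbf v=\frac1{|C|}\int_C\mathbb E\Big[Z(\mathbf u)\inf_{\mathbf b}\mathsf r_{\pi(\cdot\mid C)}(\mathbf b)\Big]d\mathbf u .$$
Weighting by $Z(\mathbf u)$ shifts the limiting observations, and hence translates $\pi$ by $\mathbf u$. So the integrand on the right is at least $\mathcal R-\|\mathcal L\|_\infty\mathbb E\,\pi(C^c-\mathbf u)$. The average over $C$ of the last term tends to zero as $C$ grows. ∎

### 5.5. Proof of Theorem 3.4

We verify stochastic orders under $\mathbb Q$ and transfer them to $\mathbb P$, under which identifiability is assumed.

*Rate of $\tilde\kappa$.* By Lemma 4.2, a quiet step contributes at most $C\epsilon^{9/4}(1+R+\tilde R)^2(1+R^\flat)^{1/4}$ to $\mathbb M_n(\kappa_n)$. Use the conditional bound of Lemma 4.1 for the term with $R^2$, and Hölder's inequality for the term with $\tilde R^2$. The expected contribution is then $O(\epsilon^{9/4}\epsilon^{\beta-2})=O(h\epsilon^{1/4})$.

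The other steps are tight in number, and each contributes $O_p(\epsilon^{1/4})$ by Lemma 5.1. Thus $\mathbb M_n(\tilde\kappa)\le\mathbb M_n(\kappa_n)=O_p(\epsilon^{1/4})$. For every $k$ this gives
$$\min_i\big|\Pi_i^\perp v(X_{t_{j_k-1}},\tilde\kappa)^{-1}\Delta_{j_k}X\big|=O_p(\epsilon).$$
By compactness and Assumption 2.3(2), $\tilde\kappa\to\kappa_0$ in probability. So the minimizing index is eventually $i_k$. A Taylor expansion at $\kappa_n$ then gives
$$B_k(\tilde\kappa-\kappa_n)=O_p(\epsilon)+o_p(|\tilde\kappa-\kappa_n|).$$
Using this for $k\le N_0$ yields $\tilde\kappa-\kappa_n=O_p(\epsilon)$.

*Rate of $\tilde\vartheta$.* By (4.3), $\mathbb E^{j-1}e^{\mathrm iy\cdot\Delta_jX/\epsilon}=\mathsf m(X_{t_{j-1}},\theta_n,y)+o(n^{-1/2})$. The function $\mathsf m$ is Lipschitz in $\kappa$, and $\epsilon=o(n^{-1/2})$. So the contrast in (ii) is $O_p(n^{-1/2})$ at $\vartheta_n$, and hence also at $\tilde\vartheta$.

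It follows that $\mathcal N_n(\tilde\vartheta)=O_p(n^{-1/2})$, where $\mathcal N_n(\vartheta)$ is the $L^2$-norm of
$$\frac1n\sum_{j\le t/h}\{\mathsf m(X_{t_{j-1}},(\vartheta,\kappa_n),y)-\mathsf m(X_{t_{j-1}},\theta_n,y)\}.$$
Put $\delta_n(\vartheta)=h^{1-1/\beta}|\alpha-\alpha_n|+|\gamma-\gamma_n|$. It suffices to show that $\liminf_n\inf_{\vartheta\ne\vartheta_n}\mathcal N_n/\delta_n>0$, pathwise along any subsequence on which the paths converge uniformly.

Suppose instead that $\mathcal N_n/\delta_n\to0$ along some $\vartheta_n'\to\vartheta'$. Then the limits of $\mathsf m$ at $\vartheta'$ and $\vartheta_0$ agree along the path. Their moduli give $\gamma'=\gamma_0$, and for $\beta=1$ their arguments give $\alpha'=\alpha_0$. In all cases $\delta_n\to0$, so we may linearize the exponential.

Along a further subsequence, let $e=\lim(\gamma'_n-\gamma_n)/\delta_n$. The real and imaginary parts of the linearized exponent must vanish for all $t$ and $y$.

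- The real part shows that $\lambda(X_t)[(0,e)]$ is antisymmetric. The score $\ell$ in that direction is then zero, by rotation invariance within blocks. Since $\Gamma>0$, we get $e=0$.
- The imaginary part then gives $\{a(X_t,\alpha_n')-a(X_t,\alpha_n)\}/|\alpha'_n-\alpha_n|\to0$. This contradicts identifiability if $\alpha'\ne\alpha_0$, and contradicts $\Gamma>0$ if $\alpha'=\alpha_0$.

This proves part 1.

*Linear expansions.* Because $\tilde\theta$ lies on a grid, it suffices to consider deterministic points $\theta_n'=\theta_n+D_n^{-1}(u',w')$ with $(u',w')$ bounded. Write $S^j=\epsilon^{-1}\Delta_jJ$. By (4.3), we may replace $Y_j(\theta_n')$ in $\Xi_n(\theta_n')$ by $\Lambda_jS^j+e_j$ at a cost $o_p(1)$. Here
$$\Lambda_j=\sigma(X_{t_{j-1}},\gamma_n')^{-1}\sigma(X_{t_{j-1}},\gamma_n)=I-n^{-1/2}\{\lambda[u']+o_p(1)\},\qquad e_j=-n^{-1/2}\{b[u']+o_p(1)\}$$
are predictable, and the remainders are uniform in $j$. As $\Lambda_j$ is block diagonal, (2.1) gives
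$$\mathbb E^{j-1}\varphi(\Lambda_jS^j+e_j)=-n^{-1/2}\Big\{\int\varphi\,\ell^\top u'\,\phi\,dy+o_p(1)\Big\}.$$
The conditional variance of $\varphi(\Lambda_jS^j+e_j)-\varphi(S^j)$ tends to zero. Therefore
$$\Xi_n(\theta_n')=\Xi_n^*-\Gamma u'+o_p(1). \tag{5.3}$$
With Lemma 5.1, this proves part 2.

Next, $c(\theta'_n)^{-1}c(\theta_n)=\Lambda_j\{I-\epsilon\mu[w']+o_p(\epsilon)\}$, and $\Lambda_j$ commutes with each $\Pi_i^\perp$. Hence
$$\Pi_{i_k}^\perp Y_{j_k}(\theta'_n)=\zeta_{n,k}-B_kw'+o_p(1). \tag{5.4}$$

*Convergence of $\pi_{n,N}$.* Let $\pi^*_{n,N}$ be the density of $D_n(\tilde\theta-\theta_n)+\mathbf u$ when $\mathbf u\sim\pi_{n,N}$. By (5.3) and (5.4), it is built as in (3.2) from $\Xi_n^*$ and the $\zeta_{n,k}$, up to $o_p(1)$ errors in finitely many arguments.

On $\{N\ge N_0\}$, this construction is continuous into $L^1(d\mathbf u)$. Pointwise continuity is given by Lemma 4.5. For the tails, the product density $\mathsf q=\bigotimes_{k\le N}q_k$ has a Lipschitz logarithm, and $\mathbf B=(B_k)_{k\le N}$ is injective. Comparing with the integral over a tube of radius one gives
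$$\int_{|w|>M}\mathsf q(\zeta-\mathbf Bw)\,dw\lesssim\int_{|y|>M/C-|\zeta|-1}\mathsf q(y)\,dy,$$
which is small for large $M$, locally uniformly in the arguments. So $\pi^*_{n,N}\to\pi_N$ stably in $L^1(d\mathbf u)$ on $\{N\ge N_0\}$. Also $\mathbb P(N<N_0)\to0$ as $N\to\infty$.

*Risk and coverage.* Let $\mathsf k_\pi$ be the probability density proportional to $e^{-N\mathsf r_\pi}\pi$. The map $\pi\mapsto\mathsf k_\pi$ is $L^1$-continuous and commutes with translations. Thus $D_n(\hat\theta_{n,N}-\theta_n)$ is a draw from $\mathsf k_{\pi^*_{n,N}}$. Its risk on $\{N\ge N_0\}$ tends to
$$\mathbb E\Big[\int\mathcal L\,\mathsf k_{\pi_N}\,d\mathbf b;\ N\ge N_0\Big]=\mathbb E\Big[\int\mathsf r_{\pi_N}\mathsf k_{\pi_N}\,d\mathbf b;\ N\ge N_0\Big],$$
where the equality follows from (5.2) and equivariance.

As $N\to\infty$, $\mathsf r_{\pi_N}\to\mathsf r_\pi$ uniformly, in probability. For each $\delta>0$, the $\pi_N$-mass of the open set $\{\mathsf r_\pi<\inf\mathsf r_\pi+\delta\}$ has a positive limit. The factor $e^{-N\mathsf r_{\pi_N}}$ therefore forces $\int\mathsf r_{\pi_N}\mathsf k_{\pi_N}\to\inf\mathsf r_\pi$. This proves part 3.

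Finally, (5.2) shows that on $\{N\ge N_0\}$ each marginal distribution function of $\pi_N$, evaluated at zero, is uniform on $[0,1]$. This proves part 4. ∎
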